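\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{informaltheorem}{Main theorem (informal)}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\EQ}{\textnormal{\textsc{Imp--MI Equality}}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Comparing Closure Representations Takes $N^{O(\sqrt n)}$ Time\\
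and Is Hard for Two-Element Premises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horn logic, Formal Concept Analysis, convex geometry and database theory all need to compare two descriptions of a finite closure system. One is a list of implications. The other is a list of sets whose intersections are the closed sets. Babin recently proved that deciding whether two such descriptions agree is coNP-complete, even for acyclic implications with premises of size at most three. His theorem leaves open how much of the exhaustive search through the $2^n$ subsets of an $n$-element ground set is necessary.

We strengthen both halves of that theorem. If two descriptions of total size $N$ disagree, this has a certificate of $O(\sqrt n\log N)$ bits. The problem is therefore decidable in time $N^{O(\sqrt n)}$ and polynomial space, with no assumption on the implications. In the other direction, it remains coNP-complete, with all of Babin's promises, when every premise has exactly two elements. This premise size is the least possible unless $\mathrm P=\mathrm{NP}$. The square root is also optimal: under the Satisfiability Hypothesis (Weak ETH), no algorithm runs in time $2^{O(n^{1-\varepsilon})}N^{O(n^{1/2-\varepsilon})}$, even on acyclic inputs. Characteristic models, irreducible closed sets, the Duquenne--Guigues basis and minimum covers of functional dependencies can all be computed in time $N^{O(\sqrt n)}$, where $N$ now counts input and output.
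\end{abstract}

\paragraph{AI-assistance disclosure.}
This manuscript and its proofs were produced by an AI system. They have not been refereed.

\section{Introduction}

\subsection{One problem in four fields}

A closure system can be stored as a set of rules or as a list of extremal closed sets. Either form may be exponentially longer than the other, so a translation is measured against its input and output together. Khardon showed that translating in either direction is polynomially equivalent to testing a proposed list for completeness~\cite{Khardon}. Babin proved that this test is coNP-complete~\cite{Babin}. With polynomial time excluded, the next question is quantitative:
\begin{quote}
Can the test be done substantially faster than by trying all subsets of the ground set, and if so, how much faster?
\end{quote}

Defrain, Ohana and Vilmin noted in 2025 that no subexponential algorithm was known, even for acyclic convex geometries~\cite{DOV}. They solved the acyclic case of bounded degree. Earlier, Defrain, Nourine and Vilmin had reduced the ranked case to hypergraph dualization~\cite{DNV}. For general instances on $n$ elements, we know of no previous bound of the form $2^{O(n^{1-\varepsilon})}$, even when the total size $N$ is polynomial in $n$. The table lists the tasks concerned.

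\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash\bfseries}p{0.16\textwidth}YYY@{}}
\toprule
Area & Task & Shown in~\cite{Babin} & Shown here\\
\midrule
Horn logic & Identify or compute the characteristic models~\cite{Khardon}
& Identification is coNP-complete for bodies of size at most three.
& Time $N^{O(\sqrt n)}$; hard for bodies of size two.\\
\addlinespace
Convex geometries & Enumerate the irreducible closed sets~\cite{DOV}
& Not output-polynomial unless $\mathrm P=\mathrm{NP}$.
& Incremental time $N^{O(\sqrt n)}$, in every closure system.\\
\addlinespace
Formal Concept Analysis & Compute the Duquenne--Guigues basis~\cite{GD}
& Not output-polynomial unless $\mathrm P=\mathrm{NP}$.
& Total time $N^{O(\sqrt n)}$.\\
\addlinespace
Databases & Recognize Armstrong relations~\cite{GL}; compute minimum covers
& Recognition is coNP-complete.
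& Time $N^{O(\sqrt n)}$; hard for left sides of size two.\\
\bottomrule
\end{tabularx}
\end{center}

\begin{center}
\setlength{\fboxsep}{8pt}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{The result in words.}
When the two descriptions disagree, a set on which they disagree can be assembled from about $\sqrt n$ of the given rules or listed sets. In general fewer will not do.
\end{minipage}}
\end{center}

\subsection{The shared formulation}

Let $\Sigma$ be a set of implications on a ground set $U$, and let $\M$ be a family of subsets of $U$. Write $\C_\Sigma$ for the family of sets that satisfy $\Sigma$, and $\Int(\M)$ for the family of intersections of members of $\M$. Each task in the table comes down to testing the equation
\[
  \C_\Sigma=\Int(\M).
\]
Throughout, $n=|U|$ and $N=n+|\Sigma|+|\M|$.

Lower bounds on running time need a hypothesis stronger than $\mathrm P\ne\mathrm{NP}$. Refutations of the Exponential Time Hypothesis were announced in 2026; see~\cite{SH}. We use the \emph{Satisfiability Hypothesis} (SH), which goes back to Stearns and Hunt~\cite{StearnsHunt} and is not affected by them. In the form we need, it says that for no $\varepsilon>0$ can $3$-SAT be decided deterministically in time $2^{O(s^{1-\varepsilon})}$, where $s$ is the number of variables plus clauses. It is equivalent to Weak ETH~\cite{SH}.

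\subsection{Main theorem and consequences}

\begin{informaltheorem}
The equation $\C_\Sigma=\Int(\M)$ can be tested in time $N^{O(\sqrt n)}$. The test is coNP-complete even when $\Sigma$ is acyclic with two-element premises and every listed set is meet-irreducible. Under SH, it cannot be done in time $2^{O(n^{1-\varepsilon})}N^{O(n^{1/2-\varepsilon})}$ for any $\varepsilon>0$.
\end{informaltheorem}

The formal statement is Theorem~\ref{thm:main}. Compared with~\cite{Babin}, it shortens the certificate from $n$ bits to $O(\sqrt n\log N)$ bits, lowers the premise size from three to two, and identifies the power of $n$ in the exponent. It has four consequences.
\begin{enumerate}[label=(C\arabic*)]
\item \textbf{Horn logic.} The characteristic models of a definite Horn theory can be identified and computed in time $N^{O(\sqrt n)}$.
\item \textbf{Enumeration.} Given any list of irreducible closed sets, a further one can be found, or the list certified complete, in time $N^{O(\sqrt n)}$.
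\item \textbf{Formal Concept Analysis.} All pseudo-intents of a context can be listed in total time $N^{O(\sqrt n)}$.
\item \textbf{Functional dependencies.} The same bound holds for recognizing Armstrong relations and for computing a minimum cover from a relation.
\end{enumerate}
Under SH, the power $1/2$ cannot be lowered in any of these statements.

\subsection{Proof idea and scope}

The algorithm is the main new ingredient. A missing meet-irreducible $C$ is maximal among the closed sets omitting some element $x$. Adding any outside element to $C$ therefore starts a derivation of $x$. We organize these derivations into $O(\sqrt n)$ pieces. Each piece has $O(\sqrt n)$ rules, and all its elements derive a common root.

The rules of a piece use some elements of $C$ as side conditions. A listed set that contains these side conditions and omits the root must avoid the whole piece. If three such sets cover $C$, then three indices suffice to separate $C$ from the piece. If this happens for every piece, $C$ is an intersection of $O(\sqrt n)$ unions of three listed sets. Otherwise, for some piece, a few more elements of $C$ eliminate all such listed sets. These elements and the side conditions then form a set on which the two descriptions disagree.

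The reduction is a variant of Babin's chain construction, and the chain is his idea. He uses one chain per clause and one stage per variable. We exchange these roles, which gives two-element premises. We then let one chain serve many variables and one stage serve many clauses, which trades ground-set size against instance size. Babin's reduction has quadratic size, so it already excludes time $N^{O(n^{1/2-\varepsilon})}$ under SH for premises of size three. The grouping is what excludes the additional factor $2^{O(n^{1-\varepsilon})}$.

Two other ingredients have precedents. The merging procedure in Lemma~\ref{lem:pieces} is related to the contraction that Allamigeon uses to find terminal strong components of directed hypergraphs~\cite{Allamigeon}. Lemma~\ref{lem:cover} and Appendix~\ref{app:height} use greedy elimination in the manner of the halving algorithm~\cite{Littlestone}.

Hypergraph dualization is a special case with a much smaller exponent. Elbassioni, Gajjala and Ray~\cite{EGR} improved the bound of Fredman and Khachiyan~\cite{FK} to $N^{O(\sqrt{\log N/\log\log N})}$, also using prediction arguments. Their bound matches the scale of a reduction by Kobayashi, Kurita and Wasa~\cite{KKW}. We do not improve these results. Hardness for two-element premises was known for two different problems, lattice dualization~\cite{DN} and coatom enumeration~\cite{Zhu}.

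Sections~\ref{sec:reduction} and~\ref{sec:classification} treat the reduction. Section~\ref{sec:witness}, which is independent of them, constructs the certificates. Sections~\ref{sec:main} and~\ref{sec:consequences} give the main theorem and its consequences. The appendices contain the output-sensitive arguments and a quasi-polynomial algorithm for acyclic bases of bounded height.

\section{Preliminaries}

We assume $n=|U|\ge2$. An implication has the form $A\to w$, with premise $A\subseteq U$ and conclusion $w\in U$. A set is \emph{closed} under a base $\Sigma$ if it contains the conclusion of every implication whose premise it contains. The least closed superset of $X$ is $\cl_\Sigma(X)$, and forward chaining computes it in polynomial time. For a family $\M$, let
\[
  J(X)=\bigcap\{M\in\M: X\subseteq M\},
\]
where the empty intersection is $U$. Then $J$ is the closure operator of $\Int(\M)$. Neither $\Sigma$ nor $\M$ has repeated members, and the encoding length of an instance is polynomially related to $N$. Logarithms written $\log$ are binary.

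\begin{problem}[\EQ~\cite{Babin}]
On input $(U,\Sigma,\M)$, determine whether $\C_\Sigma$ and $\Int(\M)$ coincide.
\end{problem}

A \emph{witness} is a set $X\subseteq U$ with $\cl_\Sigma(X)\ne J(X)$. Witnesses are recognizable in polynomial time, and one exists exactly when $\C_\Sigma\ne\Int(\M)$. If $X$ is a witness, then $\cl_\Sigma(X)$ or $J(X)$ lies in exactly one of the two systems. Indeed, if both lay in both systems, each would contain the other.

A closed set other than $U$ is \emph{meet-irreducible} if it is not the intersection of two strictly larger closed sets. These sets form the family $\MI(\C)$. A \emph{maximal $y$-omitter} is a set that is inclusion-maximal among the closed sets not containing $y$. We use the following standard facts, which are proved in~\cite[Section~2]{Babin}.

\begin{lemma}[Meet-irreducibles]\label{lem:basic}
Let $\C$ be a closure system on $U$ with closure operator $\cl$.
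\begin{enumerate}[label=\textup{(\roman*)}]
\item A set is in $\MI(\C)$ if and only if it is a maximal $y$-omitter for some $y$.
\item A closed set $C$ with $y\notin C$ is a maximal $y$-omitter if and only if $y\in\cl(C\cup\{v\})$ for all $v\notin C$.
\item $\C=\Int(\MI(\C))$.
\item If $\mathcal A\subseteq\MI(\C)$, then $\MI(\Int(\mathcal A))=\mathcal A$.
\end{enumerate}
\end{lemma}

By (i) and (ii), meet-irreducibility can be tested in polynomial time. A closed set omitting $y$ can also be extended greedily to a maximal $y$-omitter in polynomial time.

The \emph{dependency digraph} of $\Sigma$ has an arc from each element of a premise to the corresponding conclusion. The base is \emph{acyclic} if this digraph is. An \emph{acyclic convex geometry} is a closure system that has an acyclic base with nonempty premises.

\section{The reduction}\label{sec:reduction}

Let $\varphi$ be a CNF formula with $\nu\ge1$ variables and $\mu\ge1$ clauses, and put $s=\nu+\mu$. Each clause is a nonempty set of at most three literals. Let $P$ be the set of all $2\nu$ literals. A \emph{partial model} is a subset of $P$ that meets every clause and contains no complementary pair. A \emph{model} is a partial model containing a literal of every variable. Models correspond to satisfying assignments, and every partial model extends to a model.

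Fix integers $\beta,\gamma\ge1$. Split the variables into $m=\lceil\nu/\beta\rceil$ groups $Z_1,\dots,Z_m$ of size at most $\beta$. Split the clauses into $h=\lceil\mu/\gamma\rceil$ nonempty blocks $\Gamma_1,\dots,\Gamma_h$ of size at most $\gamma$. A \emph{selection} for $\Gamma_j$ is a set formed by picking one literal from each clause of $\Gamma_j$. A set contains no selection for $\Gamma_j$ exactly when it is disjoint from some clause of $\Gamma_j$.

The ground set $U$ consists of the literals, the \emph{gates} $g_{i,j}$ for $1\le i\le m$ and $0\le j<h$, and a \emph{target} $x$. For uniform notation, put $g_{i,h}=x$ for every $i$. The base $\Sigma_\varphi$ has the implications
\begin{align}
 \{z,\neg z\}&\to g_{i,0} &&(1\le i\le m,\ z\in Z_i),\label{eq:start}\\
 T\cup\{g_{i,j-1}\}&\to g_{i,j} &&(1\le i\le m,\ 1\le j\le h,\ T\text{ a selection for }\Gamma_j).\label{eq:step}
\end{align}
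Thus a complementary pair in group $i$ starts chain $i$, and the chain passes stage $j$ when all clauses of block $j$ are met. The base is acyclic, because no literal is a conclusion and the index $j$ increases along each chain. If $\gamma=1$, every premise has exactly two elements. Write $\C_\varphi=\C_{\Sigma_\varphi}$.

\subsection{The supplied family}

A \emph{candidate} is the complement in $U$ of a set of one of the following four types:
\begin{enumerate}[label=(T\arabic*)]
\item $\{\ell\}$, where $\ell\in P$;
\item $D\cup\{g_{i,0},\dots,g_{i,j}\}$, where $0\le j<h$ and $D$ consists of one literal of each variable in $Z_i$;
\item $K\cup\{g_{i,f},\dots,g_{i,j}\}$, where $1\le f\le j<h$ and $K\in\Gamma_f$;
\item $K\cup\{g_{i,j}:1\le i\le m,\ f\le j\le h\}$, where $1\le f\le h$ and $K\in\Gamma_f$.
\end{enumerate}
Candidates of type (T4) are called \emph{target candidates}. They are the only candidates that omit $x$. The supplied family $\M_\varphi$ consists of those candidates that are meet-irreducible in $\C_\varphi$.

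\section{Classification of the meet-irreducibles}\label{sec:classification}

\subsection{Literals and gates}

\begin{lemma}\label{lem:gates}
Every candidate is closed. For each $y\ne x$, every maximal $y$-omitter is a candidate.
\end{lemma}

\begin{proof}
For closedness, we check that each implication with conclusion in one of the sets (T1)--(T4) has a premise meeting that set. No implication concludes a literal. In (T2), each premise for $g_{i,0}$ meets $D$. In (T3) and (T4), each premise for $g_{i,f}$ contains a selection for $\Gamma_f$ and so meets $K$. In the remaining cases, the premise contains the preceding gate of its chain, which belongs to the set.

For the second claim, it suffices to place each closed set $C$ omitting $y$ inside a candidate omitting $y$. If $y$ is a literal, use (T1). Let $y=g_{i,j}$ with $j<h$, and let $f$ be least such that none of $g_{i,f},\dots,g_{i,j}$ is in $C$. If $f=0$, then by~\eqref{eq:start} the set $C$ misses a literal of each variable in $Z_i$, and (T2) applies. If $f\ge1$, then $g_{i,f-1}\in C$. By~\eqref{eq:step}, $C$ contains no selection for $\Gamma_f$. It is therefore disjoint from some $K\in\Gamma_f$, and (T3) applies.
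\end{proof}

\subsection{The target}

\begin{lemma}\label{lem:target}
Every partial model is closed and lies in no target candidate. Every other closed set omitting $x$ lies in a target candidate.
\end{lemma}

\begin{proof}
A partial model contains no premise, so it is closed. It meets every clause, so it lies in no target candidate.

Let $C$ be closed with $x\notin C$. Let $f\le h$ be least such that $C$ contains no $g_{i,j}$ with $j\ge f$. If $f\ge1$, then $g_{i,f-1}\in C$ for some $i$. As before, $C$ is disjoint from a clause of $\Gamma_f$, so it lies in the target candidate of that clause. If $f=0$, then $C\subseteq P$, and $C$ has no complementary pair by~\eqref{eq:start}. Either $C$ meets every clause and is a partial model, or it misses a clause and lies in the target candidate of that clause.
\end{proof}

\begin{proposition}[Full classification]\label{prop:classification}
The family $\MI(\C_\varphi)$ is the disjoint union of $\M_\varphi$ and the set of models of $\varphi$. Moreover, $\Int(\M_\varphi)$ is obtained from $\C_\varphi$ by deleting the partial models, and it is an acyclic convex geometry.
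\end{proposition}

\begin{proof}
Lemma~\ref{lem:target} has the following consequence.
\begin{quote}
$(*)$ A closed set that omits $x$ and contains a partial model is itself a partial model.
\end{quote}
By $(*)$, every model is a maximal $x$-omitter. A model is not a candidate, since it omits $x$ and lies in no target candidate. By Lemma~\ref{lem:target}, every maximal $x$-omitter is a target candidate or a partial model, and in the second case it is a model by maximality. Lemmas~\ref{lem:basic}(i) and~\ref{lem:gates} now give the first claim.

We have $\Int(\M_\varphi)\subseteq\C_\varphi$. Every listed set containing a partial model also contains $x$, so no partial model is in $\Int(\M_\varphi)$. Now let $C\in\C_\varphi$ not be a partial model, and let $y\notin C$. We find a listed set that contains $C$ and omits $y$. If $y\ne x$, any maximal $y$-omitter above $C$ will do, by Lemma~\ref{lem:gates}. If $y=x$, extend $C$ to a target candidate and then to a maximal $x$-omitter. The result contains $g_{1,0}$, so it is not a model and is therefore listed. Hence $C\in\Int(\M_\varphi)$.

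Finally, add to $\Sigma_\varphi$ the implication $S\to x$ for each partial model $S$. By $(*)$, this removes exactly the partial models from $\C_\varphi$. The enlarged base is acyclic and has nonempty premises.
\end{proof}

\section{Short witnesses}\label{sec:witness}

In this section the base $\Sigma$ is arbitrary. It may have cycles and premises of any size.

\subsection{Decomposing the complement of a meet-irreducible}

Fix a maximal $x$-omitter $C$ of $\C_\Sigma$, and put $E=U\setminus C$. For $R\subseteq\Sigma$ and $y,w\in E$, write
\[
  y\Rightarrow_R w\quad\text{if}\quad w\in\cl_R(C\cup\{y\}).
\]
This relation is reflexive and transitive, and it can only grow when $R$ grows. A \emph{piece} is a triple $(B,r,R)$, with $r\in B\subseteq E$ and $R\subseteq\Sigma$, such that
\begin{itemize}
\item every premise in $R$ is contained in $C\cup B$;
\item $|R|\le2|B|$;
\item $y\Rightarrow_R r$ for every $y\in B$.
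\end{itemize}

\begin{lemma}[Decomposition]\label{lem:pieces}
For every integer $L\ge1$, there are at most $n/L+1$ pieces $(B,r,R)$, each with $|B|\le4L$, whose sets $B$ cover $E$.
\end{lemma}

\begin{proof}
We maintain a partition of $E$ into \emph{parts}. Each part $B$ carries a set $R_B\subseteq\Sigma$ whose premises lie in $C\cup B$. Call $y,w\in B$ \emph{equivalent} if $y\Rightarrow_{R_B}w$ and $w\Rightarrow_{R_B}y$, and let $\kappa(B)$ be the number of equivalence classes. The \emph{core} of $B$ is
\[
  H(B)=\{w\in B: y\Rightarrow_{R_B}w\text{ for all }y\in B\}.
\]
We keep the invariant
\begin{equation}\label{eq:invariant}
  H(B)\ne\varnothing,\qquad |R_B|+\kappa(B)\le2|B|-1,\qquad |B|<2L.
\end{equation}
At the start all parts are singletons with $R_B=\varnothing$, and \eqref{eq:invariant} holds.

A part is \emph{frozen} if it equals $\{x\}$ or has at least $L$ elements. Otherwise it is \emph{active}. Frozen parts will never be changed, so no active part contains $x$.

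Let $B$ be active. The set $C\cup H(B)$ strictly contains $C$ and omits $x$, so by maximality of $C$ it is not closed. Hence $\Sigma$ contains an implication $A\to w$ with
\[
  A\subseteq C\cup H(B),\qquad w\in E\setminus H(B).
\]
Call any such implication an \emph{exit} of $B$. Every $y\in B$ derives all of $H(B)$ using $R_B$, so it derives $w$ using $R_B$ and the exit.

\emph{Merging.} As long as some active part $B$ has an exit $A\to w$ with $w$ in an active part $B'$, do the following.
\begin{itemize}
\item If $B'=B$, add the exit to $R_B$. Take any $u$ in the old core. Before the step we had $w\Rightarrow_{R_B}u$ but not $u\Rightarrow_{R_B}w$, because otherwise $w$ would have been in the core. After the step, $u$ and $w$ are equivalent. No class splits, so $\kappa(B)$ drops by at least one. The core does not shrink, and \eqref{eq:invariant} is preserved.
\item If $B'\ne B$, replace both parts by $B''=B\cup B'$, and let $R_{B''}$ consist of $R_B$, $R_{B'}$ and the exit. Every element of $B$ derives $w$ and hence $H(B')$. Thus $H(B'')\supseteq H(B')\ne\varnothing$. Since $\kappa(B'')\le\kappa(B)+\kappa(B')$,
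\[
 |R_{B''}|+\kappa(B'')\le(2|B|-1)+(2|B'|-1)+1=2|B''|-1.
\]
Both parts were active, so $|B''|<2L$.
\end{itemize}
Each step decreases $\sum_B(1+\kappa(B))$, so the process stops.

\emph{Batching.} For each remaining active part, choose one exit. Its conclusion lies in a frozen part, to which we \emph{attach} the active part. Fix a frozen part $F$. Put the parts attached to $F$ into batches one at a time, closing a batch as soon as it has at least $L$ elements in total. This gives \emph{full} batches with at least $L$ and fewer than $2L$ elements, and one final batch, possibly empty, with fewer than $L$.

For each batch, let $B$ be the union of $F$ and the parts in the batch, and choose $r\in H(F)$. Let $R$ consist of $R_F$, the implication sets of those parts, and their chosen exits. Then $|B|<4L$, and all premises of $R$ lie in $C\cup B$. By~\eqref{eq:invariant}, each part contributes at most twice its size to $|R|$, including its exit. Every element of $B$ derives an element of $F$, and hence $r$. So $(B,r,R)$ is a piece.

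These pieces cover $E$. There is one for each frozen part and one more for each full batch. The full batches and the frozen parts other than $\{x\}$ are pairwise disjoint sets with at least $L$ elements each. The number of pieces is therefore at most $n/L+1$.
\end{proof}

\subsection{Covering by a few listed sets}

From now on, put $t=|\M|+2$.

\begin{lemma}[Cover or eliminate]\label{lem:cover}
Let $C\subseteq U$ and $\LL\subseteq\M$, and let $k\ge1$ be an integer. At least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C\subseteq M_1\cup\dots\cup M_k$ for some $M_1,\dots,M_k\in\LL$, not necessarily distinct;
\item some $Q\subseteq C$ with $|Q|\le n^{1/k}\ln t+1$ is contained in no member of $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose (i) fails. Let $\LL'\subseteq\LL$ be nonempty, and let $d(v)$ count the members of $\LL'$ that omit $v$. For each $k$-tuple from $\LL'$, some element of $C$ is omitted by all its entries. Therefore
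\[
  \sum_{v\in C}d(v)^k\ge|\LL'|^k,
\]
and some $v\in C$ has $d(v)\ge n^{-1/k}|\LL'|$.

Start with $\LL'=\LL$ and $Q=\varnothing$. While $\LL'$ is nonempty, add such a $v$ to $Q$ and discard the members that omit it. After $q$ rounds, at most $t\exp(-qn^{-1/k})$ members remain. None remains once $q>n^{1/k}\ln t$.
\end{proof}

\subsection{The two forms of a witness}

\begin{theorem}[Short witnesses]\label{thm:witness}
Let $L,k\ge1$ be integers. If $\C_\Sigma\ne\Int(\M)$, then there is a witness of one of the forms
\begin{align}
 X&=\Bigl(\Bigl(\,\bigcup_{(A\to w)\in R}A\Bigr)\setminus B\Bigr)\cup Q,
 &&|R|\le8L,\quad |B|\le4L,\quad |Q|\le n^{1/k}\ln t+1,\tag{I}\label{eq:I}\\
 X&=\bigcap_{i=1}^{q}\,(M_{i,1}\cup\dots\cup M_{i,k}),
 &&1\le q\le n/L+1,\tag{II}\label{eq:II}
\end{align}
where $R\subseteq\Sigma$, $B,Q\subseteq U$, and all $M_{i,j}$ belong to $\M$.
\end{theorem}

\begin{proof}
A listed set that is not $\Sigma$-closed is a witness of the form~\eqref{eq:II}. So assume that all listed sets are closed. Then $\Int(\M)\subsetneq\C_\Sigma$, and by Lemma~\ref{lem:basic}(iii) some $C\in\MI(\C_\Sigma)$ is not in $\Int(\M)$. This set $C$ is a witness, and it is a maximal $x$-omitter for some $x$. Cover $U\setminus C$ by pieces as in Lemma~\ref{lem:pieces}.

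Consider one piece $(B,r,R)$, and put
\[
  S=\Bigl(\,\bigcup_{(A\to w)\in R}A\Bigr)\setminus B,
  \qquad
  \LL=\{M\in\M: S\subseteq M,\ r\notin M\}.
\]
The premises of $R$ lie in $C\cup B$, and $B\cap C=\varnothing$. Hence $S$ is exactly the set of elements of $C$ that occur in these premises. For $y\in B$, a derivation of $r$ from $C\cup\{y\}$ by $R$ uses no other element of $C$. Thus
\[
  r\in\cl_\Sigma(S\cup\{y\})\qquad\text{for all }y\in B.
\]
Every member of $\LL$ is closed, contains $S$ and omits $r$. It follows that every member of $\LL$ is disjoint from $B$.

Apply Lemma~\ref{lem:cover} to $C$ and $\LL$. Suppose alternative (ii) holds for some piece, and let $X=S\cup Q$. Every listed set containing $X$ contains $r$, since otherwise it would be a member of $\LL$ containing $Q$. Hence $r\in J(X)$. On the other hand, $X\subseteq C$ gives $\cl_\Sigma(X)\subseteq C$, so $r\notin\cl_\Sigma(X)$. Thus $X$ is a witness of the form~\eqref{eq:I}.

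Otherwise alternative (i) holds for every piece. For the $i$th piece, with first component $B_i$, it supplies listed sets such that
\[
  C\subseteq M_{i,1}\cup\dots\cup M_{i,k}\subseteq U\setminus B_i.
\]
The sets $B_i$ cover $U\setminus C$, so the intersection of these unions is $C$. Thus $C$ is a witness of the form~\eqref{eq:II}.
\end{proof}

\section{Correctness and complexity}\label{sec:main}

\begin{lemma}[Size of the reduction]\label{lem:size}
The instance $(U,\Sigma_\varphi,\M_\varphi)$ has $n=2\nu+mh+1$ and
\[
  |\Sigma_\varphi|\le\nu+mh\,3^\gamma,\qquad
  |\M_\varphi|\le2\nu+mh(2^\beta+\mu)+\mu.
\]
It can be constructed in time $2^{O(\beta+\gamma)}s^{O(1)}$.
\end{lemma}

\begin{proof}
Each block has at most $3^\gamma$ selections. Each of the $mh$ gates is the last gate in at most $2^\beta$ sets of type (T2) and at most $\mu$ sets of type (T3). Types (T1) and (T4) contribute at most $2\nu$ and $\mu$ sets. The candidates are filtered using Lemma~\ref{lem:basic}(i) and (ii).
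\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
The following statements hold for \EQ.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It is decidable deterministically in time $N^{O(\sqrt n)}$ and polynomial space, and a witness is returned if one exists. Every no-instance has a certificate of $O(\sqrt n\log N)$ bits that can be checked in polynomial time.
\item It is coNP-complete, even on instances with all of these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every premise has exactly two elements;
\item $\Sigma$ is acyclic;
\item $\M\subseteq\MI(\C_\Sigma)$;
\item $\M=\MI(\Int(\M))$;
\item $\Int(\M)$ is an acyclic convex geometry.
\end{enumerate}
It is solvable in polynomial time if all premises have at most one element.
\item Assume SH, and let $0<\varepsilon<1/2$. No algorithm runs in time
\[
  2^{O(n^{1-\varepsilon})}\,N^{O(n^{1/2-\varepsilon})}
\]
on the instances satisfying \textup{(b)--(e)}. No algorithm runs in time $N^{O(n^{1/2-\varepsilon})}$ on the instances satisfying \textup{(a)--(e)}.
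\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem~\ref{thm:witness} with $L=\lceil\sqrt n\,\rceil$ and $k=3$. An expression~\eqref{eq:II} is specified by $O(\sqrt n)$ indices of listed sets. An expression~\eqref{eq:I} is specified by
\[
  O(\sqrt n\log N)+O(n^{1/3}\log N\log n)=O(\sqrt n\log N)
\]
bits. The verifier evaluates the expression and tests whether the result is a witness. On a yes-instance there is no witness, so nothing is accepted. Trying all certificates in turn gives the time and space bounds.

(2) Membership in coNP follows from (1). By Proposition~\ref{prop:classification}, for all $\beta$ and $\gamma$,
\begin{equation}\label{eq:correct}
  \varphi\text{ is unsatisfiable}
  \iff \M_\varphi=\MI(\C_\varphi)
  \iff \C_\varphi=\Int(\M_\varphi).
\end{equation}
Properties (b) and (c) hold by construction, (d) by Lemma~\ref{lem:basic}(iv), and (e) by Proposition~\ref{prop:classification}. For $\beta=\gamma=1$, property (a) also holds and the reduction takes polynomial time.

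If all premises have at most one element, the union of two closed sets is closed. Each element then has at most one maximal omitter, so $\MI(\C_\Sigma)$ can be computed greedily. Equality holds exactly when all listed sets are closed and these at most $n$ meet-irreducibles lie in $\Int(\M)$.

(3) Take $\beta=\gamma=\lceil\sqrt s\,\rceil$. By Lemma~\ref{lem:size}, $n=O(s)$ and $\log N=O(\sqrt s)$, and the construction takes time $2^{O(\sqrt s)}$. By~\eqref{eq:correct}, an algorithm with the first running time would decide $\varphi$ in time $2^{O(s^{1-\varepsilon})}$. For the second claim, take $\beta=\gamma=1$. Then $n=O(s^2)$ and $N=s^{O(1)}$, so $\varphi$ would be decided in time $2^{O(s^{1-2\varepsilon}\log s)}$. Each conclusion contradicts SH.
\end{proof}

For $N$ polynomial in $n$, the running time is $2^{O(\sqrt n\log n)}$, and the witness is a Boolean combination of $O(\sqrt n)$ premises, listed sets and singletons. This number is optimal without any complexity assumption.

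\begin{proposition}[Sharpness of the witness size]
For infinitely many $n$, there is a no-instance with $N=n^{O(1)}$ that satisfies \textup{(a)--(e)} and in which no witness is a Boolean combination of fewer than $\sqrt n-1$ premises, listed sets and singletons.
\end{proposition}

\begin{proof}
Take $\varphi=z_1\wedge\dots\wedge z_\nu$ and $\beta=\gamma=1$, so that $n=(\nu+1)^2$. By Proposition~\ref{prop:classification}, a set is a witness exactly when its $\Sigma_\varphi$-closure is a partial model. The only partial model is $\{z_1,\dots,z_\nu\}$, and literals are never derived, so this is the only witness. It separates each of the $\nu$ pairs $\{z_i,\neg z_i\}$. A Boolean combination separates a pair only if one of its arguments does. Each premise and each singleton separates at most one pair. So does each listed set, since it omits exactly one literal.
\end{proof}

Other choices of $L$ and $k$ give a better bound when one description is much shorter than the other.

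\begin{proposition}[Unbalanced instances]
Let $p=n+|\Sigma|$ and $t=|\M|+2$. Then \EQ\ is decidable in time $2^{O(\Lambda)}$, where $\Lambda=\sqrt{n\log n\log p\log t}$.
\end{proposition}

\begin{proof}
Take $k=\lceil\log n\rceil$, so that $n^{1/k}\le2$, and take $L=\lceil\sqrt{nk\log t/\log p}\,\rceil$. The two forms in Theorem~\ref{thm:witness} need
\[
  O\bigl(L\log p+\log t\log n+(n/L+1)k\log t\bigr)=O(\Lambda+\log p+\log t\log n)
\]
bits. This is $O(\Lambda)$, because $\log p$ and $\log t$ are $O(n)$ and $\log n\le\log p$. Also $\log N=O(\Lambda)$, so the polynomial cost of checking is absorbed.
\end{proof}

For example, if premises have bounded size, the running time is $2^{O(\sqrt{n\log t}\,\log n)}$.

\section{Consequences across representations}\label{sec:consequences}

For generation problems, $N$ denotes $n$ plus the number of sets, implications or tuples in the input and output. We call a running time \emph{sub-square-root} if it has the form $2^{O(n^{1-\varepsilon})}N^{O(n^{1/2-\varepsilon})}$ for some fixed $0<\varepsilon<1/2$. The proofs for the generation problems are in Appendix~\ref{app:output}.

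\subsection{Irreducible closed sets and characteristic models}

\begin{corollary}[Enumeration]\label{cor:enum}
The meet-irreducibles of $\C_\Sigma$ can be enumerated so that, after $i$ outputs, the next output or termination occurs within time $(n+|\Sigma|+i)^{O(\sqrt n)}$. Unless $\mathrm P=\mathrm{NP}$, no output-polynomial algorithm exists for acyclic bases with two-element premises. Under SH, no sub-square-root algorithm exists for acyclic bases.
\end{corollary}

The characteristic models of a definite Horn theory $\Sigma$ are $U$ and the members of $\MI(\C_\Sigma)$, so this corollary also covers their computation. A family $\M$ of models contains all characteristic models exactly when $U\in\M$ and $\Int(\M)=\C_\Sigma$. Adding $U$ to the hard instances of Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Identification]
Characteristic Models Identification for definite Horn theories is decidable in time $N^{O(\sqrt n)}$. It is coNP-complete for acyclic theories with bodies of size two. Under SH, it has no sub-square-root algorithm.
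\end{corollary}

\subsection{Pseudo-intents and the Duquenne--Guigues basis}

The intents of a formal context form the family $\Int(\M)$, where $\M$ is the family of object intents. The Duquenne--Guigues basis has one implication, with a set-valued conclusion, for each pseudo-intent. No base of $\Int(\M)$ has fewer implications~\cite{GD}.

\begin{corollary}[Canonical basis]\label{cor:dg}
The Duquenne--Guigues basis of a context, and hence the list of its pseudo-intents, can be computed in total time $N^{O(\sqrt n)}$. Under SH, no sub-square-root algorithm exists, even if $\Int(\M)$ is promised to be an acyclic convex geometry.
\end{corollary}

\subsection{Functional dependencies and Armstrong relations}

The \emph{agreement set} of two tuples is the set of attributes on which they coincide. We use two facts from~\cite[Appendix~C]{Babin}. First, the attribute sets closed under all dependencies of a relation are the intersections of its agreement sets. Second, for every family $\M$, one can construct in polynomial time a relation with at most $|\M|+1$ tuples whose closed attribute sets are $\Int(\M)$.

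A relation has at most quadratically many agreement sets, and the Duquenne--Guigues basis of their intersections is a minimum cover. Theorem~\ref{thm:main} and Corollary~\ref{cor:dg} therefore transfer directly.

\begin{corollary}[Relations]
For relations with $n$ attributes, FD--Relation Equivalence can be decided, and a minimum cover computed, in time $N^{O(\sqrt n)}$. Under SH, neither task has a sub-square-root algorithm. FD--Relation Equivalence is coNP-complete even when the given dependencies are acyclic, hold in the relation, and have left sides of size two.
\end{corollary}

\section{Conclusion}

A disagreement between the two representations of a closure system can always be described using about $\sqrt n$ input objects. This gives an $N^{O(\sqrt n)}$ algorithm for comparison and for both directions of translation. Under SH, the power $1/2$ is best possible. The worst case already occurs for acyclic bases, and hardness begins at premises of size two.

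SH does not detect factors $n^{o(1)}$ in the exponent, so our lower bound leaves room for a saving of that size. The sharpness of the witness bound shows that such a saving cannot come from combining fewer input sets.

\appendix

\section{Output-sensitive arguments}\label{app:output}

\begin{proof}[Proof of Corollary~\ref{cor:enum}]
Let $\M$ be the family output so far, initially empty. Run the algorithm of Theorem~\ref{thm:main}(1). If it reports equality, then $\M=\MI(\C_\Sigma)$ by Lemma~\ref{lem:basic}(iv), and we stop. Otherwise it returns a witness $X$. All listed sets are closed, so $\cl_\Sigma(X)\subsetneq J(X)$. Choose $y\in J(X)\setminus\cl_\Sigma(X)$, and extend $\cl_\Sigma(X)$ to a maximal $y$-omitter. This meet-irreducible is new, because every listed set containing $X$ contains $y$.

For the lower bounds we use a clock, as in~\cite[Appendix~A]{Babin}. Run the supposed enumerator on $\Sigma_\varphi$ for the time it would be allowed if its output were $\M_\varphi$. By~\eqref{eq:correct}, $\varphi$ is unsatisfiable exactly when the enumerator halts within that time with output $\M_\varphi$. The choice $\beta=\gamma=1$ gives the first lower bound. The choice $\beta=\gamma=\lceil\sqrt s\,\rceil$ gives the second, by the calculation in Theorem~\ref{thm:main}(3).
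\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dg}]
We use two published results. Angluin, Frazier and Pitt~\cite{AFP} give a deterministic algorithm that identifies an unknown Horn formula from membership and equivalence queries. Its hypotheses are Horn formulas, and its running time is polynomial in the numbers of variables and clauses of the unknown formula. Also, the Duquenne--Guigues basis can be computed in polynomial time from any equivalent base~\cite{Day}; see also~\cite{Wild}.

Suppose the Duquenne--Guigues basis of $\Int(\M)$ has $d$ implications. Then $\Int(\M)$ is the set of models of a definite Horn formula with at most $dn$ clauses. Run the learning algorithm on this target. Answer a membership query for $X$ by testing $J(X)=X$. If a hypothesis contains a clause with no positive literal, return $U$ as a counterexample. Otherwise the hypothesis is a base $\Sigma$, and we apply Theorem~\ref{thm:main}(1). If that algorithm returns a witness $X$, one of $\cl_\Sigma(X)$ and $J(X)$ is a counterexample. The number and size of the queries are polynomial in $n+d$, so the total time is $(n+|\M|+d)^{O(\sqrt n)}$. Finally, convert the accepted hypothesis to the canonical basis.

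For the lower bound, take $\beta=\gamma=\lceil\sqrt s\,\rceil$. Run the supposed algorithm on $\M_\varphi$ for the time allowed for an output of $|\Sigma_\varphi|$ implications. If $\varphi$ is unsatisfiable, then $\Sigma_\varphi$ is a base of $\Int(\M_\varphi)$, so the algorithm halts in time with a base equivalent to $\Sigma_\varphi$. If $\varphi$ is satisfiable, it cannot return such a base. Equivalence of two bases is testable by forward chaining. This decides $\varphi$ in time $2^{O(s^{1-\varepsilon})}$. The promise holds by Proposition~\ref{prop:classification}.
\end{proof}

\section{Acyclic bases of bounded height}\label{app:height}

The hard instances contain long chains. We show that this cannot be avoided. Say that a function $\rho\colon U\to\mathbb Z$ has \emph{span} $\sigma\ge1$ if $1\le\rho(w)-\rho(a)\le\sigma$ for every dependency arc from $a$ to $w$. The ranked bases of~\cite{DNV} are the case $\sigma=1$. If all dependency paths have at most $\sigma$ arcs, the length of a longest path ending at each element gives such a function.

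\begin{proposition}
Given a function $\rho$ of span $\sigma$, \EQ\ is decidable in time $N^{O(\sigma\log N)}$.
\end{proposition}

\begin{proof}
We show that every no-instance has a witness described by $O(\sigma\log^2N)$ bits. As in Theorem~\ref{thm:witness}, we may assume that all listed sets are closed and that some maximal $x$-omitter $C$ is a witness.

For $u\notin C\cup\{x\}$, the set $C\cup\{u\}$ is not closed. Fix an implication $A_u\to\pi(u)$ with $A_u\subseteq C\cup\{u\}$ and $\pi(u)\notin C\cup\{u\}$. Since $C$ is closed, $u\in A_u$, and so $\rho(\pi(u))>\rho(u)$. Hence iterating $\pi$ from any element outside $C$ leads to $x$.

Scan $U$ in a fixed order of nonincreasing $\rho$. Maintain a family $\LL$, which initially consists of the listed sets omitting $x$. At an element $v$, predict that $v\in C$ exactly when at least half of $\LL$ contains $v$. If the prediction is wrong, record $v$ in a set $D$, and delete from $\LL$ the members that disagree with $C$ at $v$. Stop when $\LL$ is empty or the scan is complete. Each mistake deletes at least half of $\LL$, so $|D|\le\log N+1$. Given $x$ and $D$, one can replay the scan and recover both the scanned set $Y$ and $C\cap Y$. If $Y=U$, this describes $C$.

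Otherwise $\LL$ has become empty, so every listed set omitting $x$ disagrees with $C$ somewhere in $D$. Let $S$ be the union of $C\cap Y$ and all sets $A_u\setminus\{u\}$ with
\[
  u=\pi^j(y)\ne x,\qquad y\in D\setminus C,\qquad 0\le j<\sigma.
\]
Then $S\subseteq C$, and $S$ has a description of $O(\sigma\log^2N)$ bits.

Let $y\in D\setminus C$, and let $u=\pi^j(y)\ne x$ with $j\ge\sigma$. Then $\rho(\pi(u))\ge\rho(y)+\sigma+1$, so every element of $A_u$ has larger $\rho$-value than $y$ and was scanned before $y$. Thus $A_u\setminus\{u\}\subseteq C\cap Y\subseteq S$ in this case as well. Following $\pi$, we get $x\in\cl_\Sigma(S\cup\{y\})$.

A listed set containing $S$ and omitting $x$ would therefore contain $D\cap C$ and avoid $D\setminus C$. It would agree with $C$ on $D$, which is impossible. Hence $x\in J(S)\setminus\cl_\Sigma(S)$, and $S$ is a witness.
\end{proof}

Consequently, the problem is not coNP-hard for acyclic bases of polylogarithmic height, unless every problem in NP has a quasi-polynomial algorithm. The procedure in the proof of Corollary~\ref{cor:enum} enumerates the meet-irreducibles of such bases in incremental quasi-polynomial time.

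\end{document}
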